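\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wC}{\widehat\C}
\newcommand{\wR}{\widehat\R}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ext}{\operatorname{Ext}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Piecewise geodesic curves with prescribed spirals:\\ explicit pairs, existence, and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
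\maketitle

\begin{abstract}
We show that every isotopy class of Jordan curves through $n\ge3$ given points of the sphere contains exactly one piecewise geodesic curve with arbitrarily prescribed spiral rates at these points. This was known when all rates vanish. The result holds more generally for systems of disjoint arcs and loops on punctured Riemann surfaces of any genus. It follows that projective structures with real monodromy, regular singularities and no cone points are classified by their exponents and the isotopy class of their real locus. We also find all spiraling geodesic pairs with distinct endpoints in closed form.
\end{abstract}

\section{Introduction}

Let $\gamma\subset\wC$ be a Jordan curve, divided into {\it edges} by {\it vertices} $\zeta_1,\dots,\zeta_n$. Following Marshall, Rohde and Wang \cite{MRW}, we say that $\gamma$ is {\it piecewise geodesic} if every edge is a hyperbolic geodesic in the complement of the remaining ones. At a vertex, such a curve is either $C^1$ or asymptotic to a logarithmic spiral, and its {\it spiral rate} $R_j$ is the limit of $\arg(z-\zeta_j)/\log|z-\zeta_j|$ along $\gamma$. If the vertices are finite and $f$ maps the two sides of $\gamma$ conformally onto the upper and lower half-planes, then by \cite[Theorems 4.3 and 4.12]{MRW} the Schwarzian derivative of $f$ is
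\begin{equation}\label{SMRW}
S_f(z)=\sum_{j=1}^n\left(\frac{\frac12R_j^2+iR_j}{(z-\zeta_j)^2}+\frac{c_j}{z-\zeta_j}\right)
\end{equation}
for some constants $c_j$. This leaves open which vertices and rates occur, and what else is needed to determine the curve and the $c_j$.

Bonk, Junnila, Rohde and Wang \cite{BJRW} answered these questions when all $R_j=0$: each isotopy class relative to the vertices contains exactly one $C^1$ piecewise geodesic curve. They construct it by minimizing the Loewner energy, which is infinite in the presence of a logarithmic spiral, and they leave the spiraling case open \cite[Section 1.2]{BJRW}.

In this paper we settle the general case. {\it The vertices, the isotopy class and the rates $(R_1,\dots,R_n)\in\R^n$ can be prescribed arbitrarily, and they determine the curve} (Theorem~\ref{jordan}). This is a special case of our main result, Theorem~\ref{main}, which allows any genus, any number of edges at a vertex, and closed loops.

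In Section~\ref{sec:pairs} we give an elementary formula for the conformal maps associated with a {\it geodesic pair} in the disk having any given spiral rate. Example~\ref{weld} computes its welding and solves \cite[Problem 4.13]{MRW}. In Section~\ref{sec:dev} we study the analytic continuation of such maps around a vertex, and deduce that there are no other geodesic pairs with distinct endpoints (Theorem~\ref{pairs}).

Section~\ref{sec:systems} introduces {\it geodesic systems} and proves Theorem~\ref{main}. For uniqueness, we use harmonic measure to build a distance between two isotopic geodesic systems. It is a subharmonic function on the punctured surface, and it is bounded when the rates agree. The idea of comparing two curves by potential theory comes from \cite{BJRW}, whose authors anticipated that it would adapt to other settings. Our function is modeled on the distance between harmonic maps to a tree; see \cite{Wo}, and \cite{GW} for spiraling foliations. For existence, we show that a grafting map is proper and apply invariance of domain. This is the scheme of Tanigawa \cite{Ta} and Scannell and Wolf \cite{SW} for closed surfaces. The relation of $C^1$ piecewise geodesic curves to grafting was found in \cite{BJRW}, and grafting at regular singularities is studied by Ghosh and Gupta \cite{GG}.

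Gaiotto and Teschner conjectured that projective structures with real monodromy, or {\it real opers}, are classified by the topology of their real locus; see \cite[Appendix A.1]{GT} and the formulation in \cite[Section 1.2]{BJRW}. On closed surfaces this follows from \cite{Go,Ta,SW}, and \cite{BJRW} treats the case of a $C^1$ Jordan curve through all punctures of a sphere. Corollary~\ref{opers} proves it in every genus for all regular singularities other than cone points. Finally, Section~\ref{sec:jordan} returns to Jordan curves and determines the symmetries of curves with four edges.

\section{Geodesic pairs}\label{sec:pairs}

We write $\D$, $\H$ and $\bL$ for the unit disk and the upper and lower half-planes, and $\wR=\R\cup\{\infty\}$. A M\"obius map is {\bf real} if it preserves $\wR$; it may interchange $\H$ and $\bL$.

Let $D\subsetneq\C$ be simply connected, let $a\ne b$ be prime ends of $D$, and let $\zeta\in D$. As in \cite{MRW}, a {\bf geodesic pair} in $(D;a,b,\zeta)$ is a simple curve in $D$, made of an arc $\gamma_1$ from $a$ to $\zeta$ and an arc $\gamma_2$ from $\zeta$ to $b$, such that each arc is a hyperbolic geodesic in the complement of the other. By conformal invariance we may assume that
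$$D=\D,\qquad \zeta=0,\qquad a=e^{i\tau},\qquad b=-e^{-i\tau},\qquad |\tau|<\pi/2 .$$
For real $R\neq0$ define the multivalued function
\begin{equation}\label{G}
G(z)=z^{iR}\left(\frac{z}{2(1+iR)}+\frac{1}{2(1-iR)z}-\frac{\sin\tau}{R}\right).
\end{equation}
It is real on $\partial\D$, and
\begin{equation}\label{Gprime}
G'(z)=z^{iR}\,\frac{(z-a)(z-b)}{2z^2}.
\end{equation}
For $R=0$ we set $G(z)=\frac12(z+1/z)-i\sin\tau\log z$. This is the function used in \cite{MRW}, and it has the same two properties. In either case the sign of $\Im G$ does not depend on the branch.

\begin{lemma}\label{Gpair}
The set $\gamma=\{0\}\cup\{z\in\D\sm\{0\}:\Im G(z)=0\}$ is a geodesic pair in $(\D;a,b,0)$ with spiral rate $R$. A branch of $G$ on $\D\sm\gamma_2$ maps the two components of $\D\sm\gamma$ conformally onto $\H$ and $\bL$.
\end{lemma}

\begin{proof}
For $R=0$ this is \cite[Corollary 2.3]{MRW} and its proof, so let $R\ne0$. By \eqref{Gprime}, $\gamma\sm\{0\}$ is a one-dimensional manifold. It approaches $\partial\D$ only at the simple critical points $a$ and $b$, along one arc at each. Near $0$ we have $G=w^{-(1-iR)}$ for a local coordinate $w$. So there $\gamma$ consists of two spirals of rate $R$, and $G\to\infty$ in each of the two sectors between them.

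Thus $\gamma\sm\{0\}$ has four ends. An arc of it from $a$ to $b$ would cut off a Jordan domain, away from $0$, on whose boundary $\Im G$ vanishes. This contradicts the maximum principle. Hence $a$ and $b$ are joined to $0$ by arcs $\gamma_1$ and $\gamma_2$. A closed component cannot then surround $0$, and is excluded in the same way.

A branch of $G$ maps each component of $\D\sm\gamma$ properly and without critical points to $\H$ or $\bL$, hence conformally. Therefore a branch on $\D\sm\gamma_2$ is a conformal map onto $\H\cup\bL\cup I$, where the half-line $I$ is the image of $\gamma_1$. By symmetry $I$ is a hyperbolic geodesic of this domain. The same argument applies to $\gamma_2$.
\end{proof}

\begin{example}\label{weld}{\bf Welding maps of the spiraling pairs.}

Let $R\ne0$, and take the branch of $G$ on $\D\sm\gamma_2$ with $-\pi-\tau<\arg z<\pi-\tau$ on $\partial\D$. We have $\frac{d}{dt}G(e^{it})=e^{-Rt}(\sin\tau-\sin t)$. As $t$ runs from $-\pi-\tau$ to $\pi-\tau$, the value $G(e^{it})$ therefore increases from $x_-$ to $x_+$ and then decreases to $e^{-2\pi R}x_-$, where
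$$x_+=e^{-R\tau}\,\frac{R\cos\tau-\sin\tau}{R(1+R^2)},\qquad
x_-=-e^{R(\pi+\tau)}\,\frac{R\cos\tau+\sin\tau}{R(1+R^2)}.$$
The welding map, which sends the image in $\partial\H$ of a point of $\gamma$ to its image in $\partial\bL$, is thus
$$x\mapsto\begin{cases}x&\text{for } x>x_+,\\ e^{-2\pi R}x&\text{for } x<x_-.\end{cases}$$
If $R>0$ and $-\pi/2<\tau<-\arctan R$, then $x_\pm>0$, and
$$\frac{x_-}{x_+}=e^{R(\pi+2\tau)}\,\frac{\tan\tau+R}{\tan\tau-R}$$
takes every value in $(0,1)$. Given $0<k<1$, choose $R$ with $e^{-2\pi R}=k$ and $\tau$ with $x_-/x_+=1/2$. The welding of $G/x_-$ is then $kx$ for $x<1$ and $x$ for $x>2$. This is the map requested in \cite[Problem 4.13]{MRW}.
\end{example}

\section{Developing maps near a vertex}\label{sec:dev}

In this section $f$ is a multivalued, locally injective meromorphic function on a punctured neighborhood of $0$. We assume that its {\bf monodromy}, the map by which a branch is post-composed after one positive turn around $0$, is a real M\"obius map. The {\bf real locus} $f^{-1}(\wR)$ and the Schwarzian derivative $S_f=(f''/f')'-\frac12(f''/f')^2$ are then independent of the branch. Set
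$$\Theta=\Big\{\tfrac d2(1-iR): d=1,2,\dots,\ R\in\R\Big\}\cup\{i\nu:\nu\ge0\}.$$

\begin{definition}
We say that $f$ has {\bf exponent} $\theta\in\Theta$ at $0$ if, after composition with a real M\"obius map,
\begin{equation}\label{exponent}
f'(z)=z^{-\theta-1}h(z),\qquad h\text{ analytic at }0,\quad h(0)\ne0.
\end{equation}
\end{definition}

This condition is independent of the local coordinate. It implies
\begin{equation}\label{Slocal}
S_f(z)=\frac{1-\theta^2}{2z^2}+O(1/z),
\end{equation}
so $S_f$ determines $\theta$. Under \eqref{exponent} the monodromy is a real affine map with multiplier $e^{-2\pi i\theta}$. If $\theta\notin\Z$, we move its finite fixed point to $0$ by a real translation. Integration then gives
\begin{equation}\label{normal}
f(z)=z^{-\theta}h_1(z)+ic\log z,
\end{equation}
where $h_1$ is analytic at $0$ and $c$ is real. Here $c=0$ if $\theta\notin\Z$, $h_1(0)\ne0$ if $\theta\ne0$, and $c\ne0$ if $\theta=0$. We read off the real locus near $0$.
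\begin{itemize}
\item If $\theta=\frac d2(1-iR)$, it consists of $d$ arcs tending to $0$, on each of which $\arg z-R\log|z|$ converges. Thus $R$ is their spiral rate. In each sector between them, $f\to\infty$. If $R=0$, the arcs have continuous tangents and meet at equal angles.
\item If $\theta=i\nu\ne0$, it is a sequence of nested loops shrinking to $0$.
\item If $\theta=0$, it is empty, and $|\Im f|\to\infty$.
\end{itemize}
In the first two cases, the real locus cuts the universal cover of a small punctured neighborhood into consecutive regions $Q_j$. They can be numbered so that
\begin{equation}\label{count}
|\Im(\theta\log z)-\pi j|\le C\quad\text{on }\overline{Q_j},
\end{equation}
with $C$ independent of $j$.

We call $0$ a {\bf cone point} if $f$ has a radial limit there which is not in $\wR$.

\begin{lemma}\label{frobenius}
The function $f$ has an exponent at $0$ if and only if $S_f$ has at most a double pole at $0$ and $0$ is not a cone point. If \eqref{Slocal} holds, a cone point is possible only when $\theta^2>0$.
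\end{lemma}

\begin{proof}
Necessity follows from \eqref{Slocal} and \eqref{normal}. Conversely, assume \eqref{Slocal}, where $\Re\theta>0$ or $\theta\in i[0,\infty)$. The equation $y''+\frac12S_fy=0$ has a Frobenius solution $y=z^{(1+\theta)/2}(1+\cdots)$. Hence $f=M\circ F$, where $M$ is M\"obius and $F'=y^{-2}$ has the form \eqref{exponent}. The monodromy of $F$ is affine with multiplier $e^{-2\pi i\theta}$, and it preserves $M^{-1}(\wR)$.

If $M^{-1}(\wR)$ is a line, the multiplier is real, so $\theta\in\Theta$. Moreover $M$ is an affine map followed by a real M\"obius map, so $f$ has exponent $\theta$. Otherwise the monodromy preserves a bounded circle. Then $\theta$ is real and $F$ has no logarithmic term, so $\theta>0$ and $f\to M(\infty)\notin\wR$.
\end{proof}

The next lemma is a geometric criterion. For $d=2$ it is essentially contained in \cite[Section 3]{MRW}.

\begin{lemma}\label{sectors}
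Suppose that the real locus consists of $d\ge1$ arcs which tend to $0$ and cut a Jordan neighborhood of $0$ into $d$ sectors. If the branches of $f$ map the sectors conformally onto Jordan domains, then $f$ has exponent $\frac d2(1-iR)$ for some $R\in\R$.
\end{lemma}

\begin{proof}
We work on the universal cover. By Carath\'eodory's theorem, $f$ has a limit at $0$ in each closed sector, and it maps the two bounding arcs to intervals on opposite sides of this limit. Adjacent sectors share an arc, so all the limits agree, and we may assume that they equal $\infty$. The monodromy is then a real affine map $w\mapsto Aw+B$. Near $0$, a continuous branch of $\arg f$ decreases by $\pi$ across each sector. Hence $A=e^{-2\pi i\theta}$ for a unique $\theta$ with $\Re\theta=d/2$.

If $A\ne1$, we may assume $B=0$, and we set $\eta=-\theta^{-1}\log f$. If $A=1$, then $\theta$ is an integer, and we define $\eta$ by $e^{-\theta\eta}+ic\eta=f$ with $c=-B/2\pi$. More precisely, we solve
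$$\eta=-\theta^{-1}\big(\log f+\log(1-ic\eta/f)\big).$$
On any finite union of sectors and close to $0$, the contraction principle gives a unique solution with $|\eta+\theta^{-1}\log f|\le1$. It is analytic, and $\eta+\theta^{-1}\log f\to0$.

In both cases $\eta$ increases by $2\pi i$ after one turn, and $\Re\eta\to-\infty$ at $0$. So $w=e^\eta$ is single-valued, tends to $0$, and has winding number one. It is therefore a local coordinate, in which $f=w^{-\theta}$ or $f=w^{-\theta}+ic\log w$.
\end{proof}

We can now extend \cite[Theorem 3.9]{MRW} to all spiral rates. The reflection argument is in the spirit of the one used for geodesic multichords in \cite{PW}.

\begin{thm}\label{pairs}
For every $R\in\R$ there is exactly one geodesic pair in $(D;a,b,\zeta)$ with spiral rate $R$. It is the conformal image of the pair in Lemma~\ref{Gpair}. Every geodesic pair in $(D;a,b,\zeta)$ is one of these.
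\end{thm}

\begin{proof}
Let $\gamma$ be a geodesic pair in $(\D;e^{i\tau},-e^{-i\tau},0)$. Map one component of $\D\sm\gamma$ conformally onto $\H$. By the geodesic property, this map continues across either edge to a conformal map of the other component onto $\bL$. Repeating this gives a multivalued $f$ on $\D\sm\{0\}$ to which Lemma~\ref{sectors} applies. We normalize so that $f'=z^{iR-2}h(z)$ with $h$ analytic at $0$.

By Carath\'eodory's theorem, $f$ is finite and continuous on $\overline\D\sm\{0\}$ and real on $\partial\D$. By reflection, $h$ is analytic on $\overline\D$. On $\partial\D$ the function $izf'$ is real and $z^{iR}>0$, so $ih/z$ is real there. Hence $h$ is a polynomial of degree at most two. It vanishes at $a$ and $b$, because $f$ is real both on $\partial\D$ and on the edges ending at these points. By \eqref{Gprime}, $f=AG+B$ with constants $A,B$. They are real since $f$ and $G$ are real on $\partial\D$. So $f$ and $G$ have the same real locus.
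\end{proof}

\section{Geodesic systems}\label{sec:systems}

\subsection{General facts}

Let $X$ be a compact Riemann surface of genus $g$, and let $P\subset X$ consist of $n\ge1$ points, where $2g-2+n>0$. Set $\Sigma=X\sm P$, and let $\Pi:\D\to\Sigma$ be the universal cover. A Jordan curve in $\Sigma$ is {\it peripheral} if it bounds a once-punctured disk.

A {\bf system} is a nonempty closed subset $\Gamma\subset\Sigma$ which is a disjoint union of
\begin{itemize}
\item finitely many {\it edges}: simple open arcs with both ends tending to points of $P$, none of which bounds, together with its endpoint, a disk in $\Sigma$;
\item finitely many {\it loops}: Jordan curves that are neither contractible nor peripheral;
\item for each $p$ in some subset of $P$, an infinite sequence of {\it rings}: nested peripheral curves shrinking to $p$.
\end{itemize}
Any of the three types may be absent, and different components may be isotopic. Let $d_p$ be the number of ends of edges at $p$; it is $0$ if $p$ has rings. Two systems are {\bf isotopic} if an isotopy of $X$ fixing $P$ pointwise carries one to the other.

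The components of $\Pi^{-1}(\Gamma)$ will be called {\bf lines}, and the components of its complement {\bf faces}. The lines are properly embedded and locally finite. Hence the faces are simply connected, and they are the vertices of a tree whose edges are the lines. The lines adjacent to a face are its {\it sides}. For a line $\ell$, let $\Omega_\ell$ be the union of $\ell$ and the two adjacent faces.

\begin{definition}
A system is {\bf geodesic} if every line $\ell$ is a hyperbolic geodesic in the simply connected domain $\Omega_\ell$.
\end{definition}

A {\bf real structure} on $\Sigma$ is a locally injective meromorphic function $f$ on $\D$ which changes by a real M\"obius map under each deck transformation. We identify functions that differ by a real M\"obius map, and we also view $f$ as a multivalued function on $\Sigma$. Its real locus is $\Pi(f^{-1}(\wR))$. We call $f$ {\bf regular} if it has an exponent $\theta_p$ at every $p\in P$.

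\begin{lemma}\label{correspond}
Every geodesic system is the real locus of a unique regular real structure, which maps each face conformally onto $\H$ or $\bL$. Conversely, the real locus of a regular real structure $f$ is a geodesic system, unless it is empty, in which case $f$ is the uniformization of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be geodesic. For every line there is a conformal map
\begin{equation}\label{slit}
\varphi_\ell:\Omega_\ell\to\C\sm(-\infty,0],\qquad \varphi_\ell(\ell)=(0,\infty).
\end{equation}
If $f$ maps a face with side $\ell$ conformally onto $\H$ or $\bL$, then $f\circ\varphi_\ell^{-1}$ is a real M\"obius map. So $f$ continues across $\ell$ and maps the next face onto the other half-plane. Proceeding along the tree, we obtain a real structure with real locus $\Gamma$.

We check that $f$ is regular. If $d_p\ge1$, each lifted sector at $p$ is cut off from its face by a crosscut, so its image is a Jordan domain and Lemma~\ref{sectors} applies. If $\Gamma$ avoids a neighborhood of $p$, then $f$ uniformizes a component of $\Sigma\sm\Gamma$ with a cusp at $p$, so $\theta_p=0$.

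Suppose that $p$ has rings. The monodromy at $p$ acts freely on the image of a lifted ring, which is an interval with two distinct endpoints. We may thus assume that it is $w\mapsto e^{\pm2\pi\nu}w$ with $\nu>0$. The lifted rings are then mapped alternately onto the two real half-axes. So $\log f$ maps the faces between them onto consecutive strips of height $\pi$, which fill a half-plane. It follows that $f^{\pm1}=z^{-i\nu}$ for a local coordinate $z$.

Conversely, let $f$ be regular with real locus $\Gamma$. We claim that the metric $|df|/|\Im f|$ is complete on each component of $\Sigma\sm\Gamma$. It is locally bounded below on $\Sigma$, so a path of finite length has a limit in $X$. Along this path $f$ converges to a point outside $\wR$. Hence the limit is not in $\Gamma$, and by the description following \eqref{normal} it is not in $P$. This proves the claim.

Consequently $f$ is a covering, hence a conformal map, from each component of $\D\sm\Pi^{-1}(\Gamma)$ onto $\H$ or $\bL$. This shows that $\Gamma$ determines $f$, and settles the case $\Gamma=\emptyset$. For a component $\ell$ of $\Pi^{-1}(\Gamma)$, it follows that $f$ maps $\Omega_\ell$ conformally onto $\H\cup\bL\cup f(\ell)$. Since $\Omega_\ell\subset\D$, Liouville's theorem shows that $f(\ell)$ is an interval with two distinct endpoints. So $\ell$ is a geodesic in $\Omega_\ell$.

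It remains to see that $\Gamma$ is a system. By the local description, it has finitely many components apart from rings at the points with $\theta_p\in i(0,\infty)$. A contractible component would give $f(\ell)=\wR$. An innermost edge bounding a disk would, by Carath\'eodory's theorem, give an $f(\ell)$ that omits only one point of $\wR$. This also rules out peripheral components around points with $d_p\ge1$. Finally, if $\theta_p=0$, the monodromy at $p$ is parabolic and preserves no interval with distinct endpoints. So no component is peripheral around such a point.
\end{proof}

We may thus speak of the exponents of a geodesic system. They are {\bf compatible} with the system, in the sense that
$$\theta_p=\begin{cases}
\frac{d_p}{2}(1-iR_p),\ R_p\in\R,&\text{if } d_p\ge1,\\
i\nu_p,\ \nu_p>0,&\text{if $p$ has rings},\\
0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{rigid}
If $f_1$ and $f_2=M\circ f_1$ are regular real structures, where $M$ is a M\"obius map, then $M$ is real.
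\end{lemma}

\begin{proof}
Suppose not. Then the monodromy group of $f_1$ preserves each of the distinct circles $\wR$ and $M^{-1}(\wR)$. By \eqref{Slocal}, $f_1$ and $f_2$ have the same exponents. Fix a branch of $f_1$ at $p\in P$, and let $x\in\wR$ be the point that is moved to $\infty$ to achieve \eqref{exponent}. Then $x$ lies on both circles. Indeed, if $d_p\ge1$, then $f_1\to x$ along the spiral $\Im(\theta_p\log z)=0$, and the limit of $f_2$ along this spiral is also in $\wR$. If $d_p=0$, then $x$ is fixed by a parabolic or hyperbolic map that preserves both circles.

We may therefore assume that the circles meet in $\{\infty\}$ or in $\{0,\infty\}$. In the first case the monodromy group consists of translations, and we set $q=(df_1)^2$. In the second it consists of maps $w\mapsto Aw^{\pm1}$, and we set $q=(df_1/f_1)^2$. In both cases $q$ is a meromorphic quadratic differential on $\Sigma$ without zeros.

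Moreover, $q$ has a pole of order at least two at each $p\in P$. In the first case this follows from \eqref{exponent}. In the second, the monodromy at $p$ fixes both $0$ and $\infty$. So $\theta_p\neq0$, and \eqref{normal} gives $f_1^{\pm1}=z^{-\theta_p}h_2(z)$ with $h_2$ analytic and $h_2(0)\ne0$. Since the divisor of $q$ has degree $4g-4$, we obtain $4g-4\le-2n$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a system on $\Sigma$, and let $(\theta_p)_{p\in P}$ be any exponents compatible with $\Gamma$. Then there is exactly one geodesic system that is isotopic to $\Gamma$ and has these exponents.
\end{thm}

The proof occupies the next two subsections. Together with Lemmas~\ref{frobenius}, \ref{correspond} and \ref{rigid}, the theorem gives the following classification.

\begin{cor}\label{opers}
Fix $\theta_p\in\Theta$ for each $p\in P$. Consider the real structures on $\Sigma$ without cone points that satisfy \eqref{Slocal} with $\theta=\theta_p$ at each $p$. Taking the real locus is a bijection from this set onto the set of isotopy classes of systems with $d_p=2\Re\theta_p$ and with rings exactly where $\theta_p\in i(0,\infty)$. (If all $\theta_p=0$, the empty set is counted as a system.) Different classes correspond to different Schwarzian derivatives. If no $\theta_p$ is real and positive, the absence of cone points is automatic.
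\end{cor}

\subsection{Uniqueness}

Let $\Gamma$ be a geodesic system with real structure $f$. In this subsection each line $\ell$ comes with a choice of positive side, and $-\ell$ denotes the same line with the other choice. We say that $m$ {\bf follows} $\ell$ if $m\ne-\ell$ and the face on the positive side of $\ell$ is the face on the negative side of $m$.

Choose $\varphi_\ell$ in \eqref{slit} so that the positive face is mapped to $\H$, and set
$$u_\ell=\arg\varphi_\ell\in(-\pi,\pi)\quad\text{on }\Omega_\ell.$$
We extend $u_\ell$ to $\D$. If $\ell=\ell_0,\ell_1,\dots,\ell_k$ are lines, each following the previous one, let
\begin{equation}\label{extend}
u_\ell=k\pi+u_{\ell_k}\quad\text{on $\ell_k$ and on its positive face.}
\end{equation}
This defines $u_\ell$ on the whole positive side of $\ell$. On the negative side let $u_\ell=-u_{-\ell}$. The zero set of $u_\ell$ is $\ell$.

For a side $\ell$ of a face $F$ and for $z\in F$, let $\omega_\ell(z)$ be the harmonic measure of the interval $f(\ell)$ at $f(z)$ in the half-plane $f(F)$. These intervals are disjoint, because $f$ is locally a homeomorphism and is injective on $F$. Hence
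\begin{equation}\label{hm}
|u_\ell|=\pi(1-\omega_\ell),\qquad \sum_{\text{sides $\ell$ of }F}\omega_\ell\le1\qquad\text{on }F.
\end{equation}
Each $\omega_\ell$ extends continuously to the closure of $F$ in $\D$, with value $1$ on $\ell$ and $0$ on the other sides.

\begin{lemma}\label{ulemma}
{\rm(a)} The family $\{u_\ell\}$ is equicontinuous at each point of $\D$.

{\rm(b)} If $m$ follows $\ell$, then $u_\ell\ge\pi+u_m$ on $\D$, with equality wherever $u_m\ge0$ or $u_\ell\le0$.

{\rm(c)} The function $u_\ell$ is subharmonic on $\{u_\ell>-\pi\}$ and superharmonic on $\{u_\ell<\pi\}$.
\end{lemma}

\begin{proof}
On the closure of a face, each $u_\ell$ differs by a constant from one of the functions $\pm\pi\omega_m$. These are uniformly bounded and harmonic in the face. They are equicontinuous at points of a side $m_0$, since $0\le\omega_m\le1-\omega_{m_0}$ for $m\ne m_0$. This proves (a).

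The equalities in (b) hold by definition. On the face between $\ell$ and $m$ we have $u_\ell-u_m=\pi(2-\omega_\ell-\omega_m)\ge\pi$ by \eqref{hm}. On or beyond any third side of that face, $u_\ell\ge\pi$ and $u_m\le-\pi$. This proves (b).

By (b), $u_\ell\ge k\pi+u_{\ell_k}$ everywhere, in the notation of \eqref{extend}. Equality holds on $\ell_k$, and the right side is harmonic near $\ell_k$. So $u_\ell$ has the local sub-mean-value property on $\ell_k$. At all other points of $\{u_\ell>-\pi\}$ it is harmonic. The second half of (c) follows from $u_{-\ell}=-u_\ell$.
\end{proof}

Now let $\Gamma_1$ and $\Gamma_2$ be isotopic geodesic systems, with real structures $f_1$ and $f_2$. Lifting the isotopy gives a homeomorphism $\Phi$ of $\D$ which commutes with the deck group and maps the lines of $\Gamma_1$ to those of $\Gamma_2$. For a line $\ell$ of $\Gamma_1$, let $u_\ell$ be as above, and let $v_\ell$ be the corresponding function for the line $\Phi(\ell)$ of $\Gamma_2$. Define
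$$W(z)=\sup_\ell\,\big(u_\ell(z)-v_\ell(z)\big)=\sup_\ell\,|u_\ell(z)-v_\ell(z)|.$$
This function is invariant under the deck group, so it is defined on $\Sigma$.

\begin{lemma}\label{Wsub}
The function $W$ is finite, continuous and subharmonic. If $W(z_0)>0$, the supremum at $z_0$ is attained.
\end{lemma}

\begin{proof}
Fix $z_0\in\D$. Choose faces $F_1,F_2$ of $\Gamma_1$ with $z_0\in\overline{F_1}\cap\Phi(\overline{F_2})$, and let $N$ be their distance in the tree. The number $u_\ell(z_0)/\pi$ is within $1/2$ of the signed distance in the tree from the midpoint of $\ell$ to $F_1$. The same holds for $v_\ell$ and $F_2$. Hence
\begin{equation}\label{WN}
W(z_0)\le\pi(N+1).
\end{equation}
By Lemma~\ref{ulemma}(a), $W$ is continuous.

Assume $W(z_0)>0$, and write $\delta_\ell=u_\ell(z_0)-v_\ell(z_0)$. We claim that some line satisfies
\begin{equation}\label{good}
\delta_\ell=W(z_0),\qquad u_\ell(z_0)>-\pi,\qquad v_\ell(z_0)<\pi.
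\end{equation}
Suppose that $F_1$ and $F_2$ both lie on the positive side of $\ell$, and that $\ell$ is not a side of $F_1$. Let $m$ be the line that follows $\ell$ in the direction of $F_1$. Then $u_m(z_0)\ge0$. Lemma~\ref{ulemma}(b) gives $u_\ell(z_0)=\pi+u_m(z_0)$ and $v_\ell(z_0)\ge\pi+v_m(z_0)$, so $\delta_m\ge\delta_\ell$. Repeating this step, we reach either a line that separates $F_1$ from $F_2$, or a side of $F_1$ with both faces on its positive side. If $F_1\ne F_2$, a line of the latter kind has $u_\ell(z_0)\le\pi\le v_\ell(z_0)$ and can be ignored. Lines with both faces on their negative side are treated in the same way, with the two systems interchanged, since $\delta_\ell=v_{-\ell}(z_0)-u_{-\ell}(z_0)$.

If $F_1\ne F_2$, the supremum is therefore attained at one of the finitely many separating lines. Since it is positive, $F_1$ lies on the positive side of that line. Then $u_\ell(z_0)\ge0\ge v_\ell(z_0)$, and \eqref{good} holds. If $F_1=F_2$, the supremum may be restricted to the sides of this face. For these, $\sum|\delta_\ell|<\infty$ by \eqref{hm}, so it is attained. A maximizer has $-\pi\le v_\ell(z_0)<u_\ell(z_0)\le\pi$, and again \eqref{good} holds.

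By \eqref{good} and Lemma~\ref{ulemma}(c), the function $u_\ell-v_\ell$ is subharmonic near $z_0$. It is at most $W$, and equals $W$ at $z_0$. So $W$ has the local sub-mean-value property at $z_0$. Where $W=0$ this property is trivial.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{main}]
Suppose that $\Gamma_1$ and $\Gamma_2$ also have the same exponents. We first show that $W$ is bounded near each $p\in P$. Let $H\subset\D$ be a component of the preimage of a small punctured disk about $p$. If $\theta_p=0$, then $H$ lies in a single face of each system, and $N$ in \eqref{WN} is constant on $H$.

If $\theta_p\ne0$, number the faces of each system that meet $H$ as in \eqref{count}, using the same branch of $\log z$. They form a path in the respective tree. The map $\Phi$ preserves the end of $H$ at $p$ and the order of the faces there, so it shifts the numbering by a constant. Since $\theta_p$ is the same for both systems, \eqref{count} shows that $N$ is bounded on $H$.

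Thus $W$ is a bounded subharmonic function on $\Sigma$. It extends subharmonically to the compact surface $X$, and so it is constant. If $W=0$, then $u_\ell$ and $v_\ell$ have the same zero set for every $\ell$, and $\Gamma_1=\Gamma_2$.

If $W>0$, choose $z_0$ on no line of either system, and a line $\ell$ attaining the supremum at $z_0$. Near $z_0$ the function $u_\ell-v_\ell$ is harmonic and has a maximum, so it is constant. Up to additive constants, $u_\ell=\arg(M_1\circ f_1)$ and $v_\ell=\arg(M_2\circ f_2)$ near $z_0$, with real M\"obius maps $M_1,M_2$. Hence $M_2\circ f_2$ is a constant multiple of $M_1\circ f_1$, first near $z_0$ and then on $\D$. By Lemma~\ref{rigid}, $f_1$ and $f_2$ have the same real locus.
\end{proof}

\subsection{Existence}

Fix a system $\Gamma$, and fix the exponents at the points with $d_p=0$. Let $n_1$ be the number of points with $d_p\ge1$. We will construct geodesic systems on varying surfaces, and show that all points of the Teichm\"uller space $T_{g,n}$ and all spiral rates are reached.

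Choose an ideal triangulation $\mathcal T$ of $(X,P)$ containing one arc from each isotopy class of edges of $\Gamma$. It has $6g-6+3n$ arcs. For $s\in\R^{\mathcal T}$, let $Y_s$ be the surface obtained by gluing ideal hyperbolic triangles with shear $s_e$ along the arc $e$. Let $b_p(s)$ be the sum of the shears over the ends of arcs at $p$. We use the following standard facts; see \cite{Th,FG}.
\begin{enumerate}
\item[(S1)] The completion $\overline Y_s$ has a cusp at $p$ if $b_p=0$. Otherwise it has a closed boundary geodesic of length $|b_p|$, onto which the arcs spiral in a direction given by the sign of $b_p$. We fix the sign of the shears so that, with a lift of $p$ developed to $\infty\in\partial\H$, the holonomy around $p$ is $w\mapsto e^{b_p}w+{\rm const}$.
\item[(S2)] The linear map $b=(b_p):\R^{\mathcal T}\to\R^P$ is onto, and $s\mapsto Y_s$ is a homeomorphism from $\ker b$ onto $T_{g,n}$.
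\item[(S3)] If $L_s(\alpha)$ is the length of the closed geodesic in a homotopy class $\alpha$, then $2\cosh(L_s(\alpha)/2)$ is a Laurent polynomial in the $e^{s_e/2}$ with positive coefficients.
\end{enumerate}
Our parameter space is the affine space
$$\mathcal A=\{s: b_p(s)=2\pi\Im\theta_p\text{ whenever }d_p=0\},\qquad\dim\mathcal A=6g-6+2n+n_1.$$

For $s\in\mathcal A$, the isotopy classes of edges and loops of $\Gamma$ are represented by disjoint simple geodesics of $Y_s$. Cut along each of them and insert a flat strip or cylinder of width $k\pi$, without shearing, where $k$ is the number of components of $\Gamma$ in the class. At each point with rings, attach a half-infinite flat cylinder to the boundary geodesic. We refer to all these geodesics as {\it grafting geodesics}.

The result is a Riemann surface $\Sigma_s$ with a continuous conformal metric $\sigma$. A chart along a seam is obtained by placing the hyperbolic side in the second quadrant with metric $|dw|/\Im w$, and the flat side in the first quadrant with metric $|dw|/|w|$. Collapsing the flat pieces gives a $1$-Lipschitz map $\kappa:\Sigma_s\to\overline Y_s$. Let $\Gamma_s$ consist of the curves in the flat pieces at distances $\pi/2,3\pi/2,\dots$ from a seam. The construction gives a marking $\Sigma\to\Sigma_s$ that carries $\Gamma$ to $\Gamma_s$.

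Write $|s|=1+\max|s_e|$. In the estimates below we assume that all $|b_p(s)|\le B$, and $C$ denotes constants that may depend on $B$ but not on $s$.

\begin{lemma}\label{area}
The ends of $\Sigma_s$ at the points with edges or rings have disjoint closed annular neighborhoods $U_p$, carrying proper functions $t:U_p\to[0,\infty)$ that vanish on $\partial U_p$, such that $|\nabla t|_\sigma\le C$ and
$$\operatorname{area}_\sigma\big(\Sigma_s\sm\{t>T\}\big)\le C(|s|+T)\qquad\text{for all }T\ge0.$$
\end{lemma}

\begin{proof}
If $p$ has rings, let $U_p$ be the attached cylinder and $t$ the height in it.

Suppose $d_p\ge1$, and develop a lift of $p$ to $\infty$. We normalize so that $V=\{0\le\Re w\le1\}$ is bounded by a lift of an edge and its image under the holonomy $w\mapsto e^{b_p}w+1$. The triangles in $V$ with vertex $\infty$ are fixed in number, and consecutive widths have ratio $e^{\pm s_e}$. So all widths lie between $e^{-C|s|}$ and $1$.

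The part of such a triangle where $\Im w$ exceeds its width is one of its three disjoint horocyclic corners. Hence $V\cap\{\Im w>1\}$ projects injectively to $Y_s$, apart from the identification of its sides, and these sets are disjoint for different $p$. They miss the closed grafting geodesics. Indeed, a lift of one of those cannot cross $\partial V$, so if it meets $V$ it is a semicircle of radius at most $1/2$.

Grafting inserts into $V$ vertical strips of total width $\pi d_p$, counting the strip on the left side but not the one on the right. Let $y\in[0,\pi d_p]$ be the flat width to the left of a point, and set
$$t=\log\Im\kappa-\frac{b_p}{\pi d_p}\,y-B-1,\qquad U_p=\{t\ge0\}.$$
The values of $t$ on the two sides agree under the identification, and $|\nabla t|_\sigma\le1+B$. On $\{0\le t\le T\}$ we have $1\le\log\Im\kappa\le T+2B+1$.

We now bound the area. The hyperbolic part has area $2\pi(2g-2+n)$. The cylinders along loops have area at most $C|s|$ by (S3), and those at points with rings contribute at most $CT$. On an edge, mark the point where the incircle of an adjacent triangle touches it. Seen from either end, this point has height equal to the width of the triangle, which is at least $e^{-C|s|}$. So the part of the strip outside $\{t>T\}$ lies over a segment of length at most $C(|s|+T)$.
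\end{proof}

\begin{lemma}\label{grafted}
All ends of $\Sigma_s$ are punctures, and $\Gamma_s$ is a geodesic system. It has the given exponents where $d_p=0$, and spiral rates $R_p(s)=-b_p(s)/(\pi d_p)$ where $d_p\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{area}, the Dirichlet integral of $\min(t/T,1)$ over $U_p$ tends to $0$ as $T\to\infty$. So $U_p$ has infinite modulus. The remaining ends are cusps.

A face of $\Gamma_s$ is either a flat strip of width $\pi$, or a convex subset of $\H$ bounded by grafting geodesics, with a flat strip of width $\pi/2$ attached to each. (A boundary geodesic of the universal cover of $\overline Y_s$ at a point with $d_p\ge1$ is a limit of lifted edges, so it borders no face.) In the chart along a seam, the attached strip is exactly the hyperbolic half-plane cut off by the geodesic. Thus a face of the second kind is identified with all of $\H$. If $x+iy$ is the flat coordinate along a line $\ell=\{y=0\}$, it follows that $e^{x+iy}$ continues to a conformal map $\varphi_\ell$ as in \eqref{slit}. Hence $\Gamma_s$ is geodesic.

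If $p$ has rings, the cylinder has circumference $2\pi\nu_p$, so the exponent is $i\nu_p$. Let $d_p\ge1$, and take the branch of the real structure $f$ that equals $w$ on one hyperbolic piece of $V$. It tends to $\infty$ at $p$. Crossing a strip of width $k\pi$ along $\Re w=x_0$ replaces $w$ by $x_0+(-1)^k(w-x_0)$. The monodromy of $f$ therefore has multiplier $(-1)^{d_p}e^{b_p}=e^{-2\pi i\theta_p}$. This gives $b_p=2\pi\Im\theta_p=-\pi d_pR_p$.
\end{proof}

\begin{thm}\label{homeo}
The map
$$\Psi:\mathcal A\to T_{g,n}\times\R^{n_1},\qquad \Psi(s)=\big(\Sigma_s,(R_p(s))_{d_p\ge1}\big),$$
is a homeomorphism.
\end{thm}

\begin{proof}
If $(g,n)=(0,3)$, then $T_{g,n}$ is a point and the claim follows from (S2). Otherwise we show that $\Psi$ is injective, continuous and proper. Since both spaces are connected manifolds of the same dimension, invariance of domain then finishes the proof.

We use the following facts about the extremal length $\Ext_Z(\alpha)$ of a simple closed curve $\alpha$, neither contractible nor peripheral, on $Z\in T_{g,n}$; see \cite{Ke,St}. It is continuous in $Z$. It is the reciprocal of the supremum of the moduli of embedded annuli with core $\alpha$. The Teichm\"uller distance is given by Kerckhoff's formula
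$$d(Z,Z')=\tfrac12\log\sup_\alpha\frac{\Ext_{Z'}(\alpha)}{\Ext_Z(\alpha)}.$$
We also fix such curves $\alpha_1,\dots,\alpha_r$ that fill the surface, so that their total hyperbolic length is a proper function on $T_{g,n}$.

{\it Injectivity.} Suppose $\Psi(s)=\Psi(s')$. Then $b(s)=b(s')$, and there is a conformal map $\Sigma_s\to\Sigma_{s'}$ compatible with the markings. By the uniqueness part of Theorem~\ref{main}, it carries $\Gamma_s$ to $\Gamma_{s'}$.

The system $\Gamma_s$ determines $\sigma$ and $\kappa$. Indeed, the flat part lifts to the union of the sets $\{|u_\ell|\le\pi/2\}$. On these $\sigma=|d\varphi_\ell/\varphi_\ell|$, and $\kappa$ collapses the level arcs of $|\varphi_\ell|$. Elsewhere $\sigma$ is the hyperbolic metric of the faces. We thus obtain an isometry $\overline Y_s\to\overline Y_{s'}$ compatible with the markings. The arcs of $\mathcal T$ spiral in the same directions on both surfaces, so the isometry matches them, and $s=s'$.

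{\it Continuity.} Let $s_k\to s$. Cutting $Y_s$ along $\mathcal T$ and the geodesic loops leaves finitely many convex polygons. Their gluing pattern is independent of $s$, and their shapes and gluing isometries are continuous in $s$. Hence each compact subset of $Y_s$ has piecewise smooth embeddings into $Y_{s_k}$ that respect the markings and the grafting geodesics, and that tend to the identity, with first derivatives, in developed coordinates. At a point with rings the boundary length is constant on $\mathcal A$, so inside the boundary collar we can interpolate to an isometry of collars. We extend over the flat pieces, preserving the distance to the seams. Thus every compact subset of $\Sigma_s$ embeds in $\Sigma_{s_k}$ with dilatation tending to $1$.

Applying this to relatively compact annuli gives
$$\limsup_k\Ext_{\Sigma_{s_k}}(\alpha)\le\Ext_{\Sigma_s}(\alpha)\quad\text{for all }\alpha.$$
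The square of the hyperbolic length is at most $2\pi(2g-2+n)$ times the extremal length. So $(\Sigma_{s_k})$ is relatively compact in $T_{g,n}$. Any limit point $Z$ has $\Ext_Z\le\Ext_{\Sigma_s}$, and Kerckhoff's formula gives $Z=\Sigma_s$.

{\it Properness.} Let $\Psi(s)$ range over a compact set. Then all $|b_p(s)|\le B$ for some $B$. By (S3),
$$\max_iL_s(\alpha_i)=\lambda(s)+O(1)\quad\text{on }\R^{\mathcal T},$$
where $\lambda$ is a maximum of finitely many linear forms. We have $\lambda>0$ on $\ker b\sm\{0\}$. Otherwise the lengths of all $\alpha_i$ would be bounded along a ray in $\ker b$, contrary to (S2). Since $\lambda$ is homogeneous and Lipschitz, and $s$ is within distance $C$ of $\ker b$, some $\alpha=\alpha_i$ satisfies
\begin{equation}\label{long}
L_s(\alpha)\ge|s|/C-C.
\end{equation}

Consider the metric on $\Sigma_s$ that is $0$ on $\{t>|s|\}$ and $\sigma$ elsewhere. By Lemma~\ref{area} its area is at most $C|s|$. A curve homotopic to $\alpha$ that avoids $\{t>|s|\}$ has length at least $L_s(\alpha)$, because $\kappa$ is $1$-Lipschitz. A curve that meets $\{t>|s|\}$ must also leave the corresponding $U_p$, since $\alpha$ is neither contractible nor peripheral. It therefore has length at least $|s|/C$. By \eqref{long},
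$$\Ext_{\Sigma_s}(\alpha)\ge\frac{\min\big(L_s(\alpha),\,|s|/C\big)^2}{C|s|}\ge\frac{|s|}{C'}$$
when $|s|$ is large. The left side is bounded, so $|s|$ is bounded.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{main}]
By Theorem~\ref{homeo}, there is $s\in\mathcal A$ with the prescribed rates for which the marking $\Sigma\to\Sigma_s$ is isotopic to a conformal map. The preimage of $\Gamma_s$ under this conformal map is the required system.
\end{proof}

\section{Piecewise geodesic Jordan curves with spirals}\label{sec:jordan}

Let $\gamma\subset\wC$ be a Jordan curve through $P=\{\zeta_1,\dots,\zeta_n\}$, where $n\ge3$. Then $\gamma\sm P$ is a system with all $d_p=2$. If the line $\ell$ lies over an edge $\gamma_j$, then $\Pi$ maps $\Omega_\ell$ conformally onto $(\wC\sm\gamma)\cup\gamma_j$. So the system is geodesic exactly when $\gamma$ is piecewise geodesic. Its exponents are $1-iR_j$, and \eqref{Slocal} recovers the double poles in \eqref{SMRW}. Theorem~\ref{main} and Lemma~\ref{rigid} now give the result stated in the introduction.

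\begin{thm}\label{jordan}
Let $\zeta_1,\dots,\zeta_n\in\wC$ be distinct, $n\ge3$, and let $R_1,\dots,R_n\in\R$. Every Jordan curve through these points is isotopic, relative to them, to exactly one piecewise geodesic Jordan curve with vertices $\zeta_j$ and spiral rates $R_j$. Different isotopy classes give different Schwarzian derivatives. In particular, for fixed finite vertices and fixed rates, the vectors $(c_1,\dots,c_n)$ occurring in \eqref{SMRW} are in bijection with the isotopy classes.
\end{thm}

\begin{remark}
For a Jordan curve, $Y_s$ consists of two ideal $n$-gons. Of the $3n-6$ shears, $2(n-3)$ describe the vertices of these polygons, which are the breakpoints of the welding and their images. The other $n$ select the M\"obius map between each pair of corresponding intervals. Theorem~\ref{homeo} therefore identifies the space of piecewise M\"obius weldings with $n$ labeled breakpoints, modulo pre- and post-composition with M\"obius maps, with $T_{0,n}\times\R^n$. The slice $T_{0,n}\times\{0\}$ is the parametrization obtained in \cite{BJRW}.
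\end{remark}

By \cite[Theorem 5.2]{MRW}, a $C^1$ piecewise geodesic curve with four edges is invariant under the three M\"obius involutions that exchange its vertices in pairs. In general the spiral rates are the only obstruction to this symmetry.

\begin{cor}
Let $\gamma$ be a piecewise geodesic Jordan curve with four edges, and let $M$ be one of these involutions. Then $M(\gamma)=\gamma$ if and only if the vertices exchanged by $M$ have equal spiral rates.
\end{cor}

\begin{proof}
The condition is necessary because spiral rates are conformally invariant. For sufficiency, by Theorem~\ref{jordan} it is enough to show that $M(\gamma)$ is isotopic to $\gamma$. For every position of four points, the three involutions represent the nontrivial elements of the kernel of the map from the mapping class group onto $\operatorname{PSL}(2,\Z)$; see \cite[Section 2.2.5]{FM}. Let $\phi$ be an orientation-preserving homeomorphism of $\wC$ with $\phi(\gamma)=\wR$. Since the kernel is normal, $\phi M\phi^{-1}$ is isotopic, relative to $\phi(P)$, to a M\"obius map permuting $\phi(P)$. Such a map preserves $\wR$.
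\end{proof}

When all rates vanish, it is shown in \cite{BJRW} that the parametrization by weldings is a diffeomorphism, and that the $c_j$ are given by derivatives of the Loewner energy. We have not extended these two statements.

\begin{prob}
Is there a renormalized Loewner energy for curves with spiral rates $R_1,\dots,R_n$ that is minimized by the curves of Theorem~\ref{jordan}, and whose derivatives with respect to the vertices give the constants $c_j$?
\end{prob}

\end{document}
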